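\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\A{\mathbf A}\def\G{\mathbf G}\def\H{\mathbf H}\def\I{\mathbf I}
\def\P{\mathbf P}\def\Q{\mathbf Q}\def\S{\mathbf S}\def\U{\mathbf U}
\def\a{\mathbf a}\def\b{\mathbf b}\def\e{\mathbf e}\def\g{\mathbf g}
\def\h{\mathbf h}\def\r{\mathbf r}\def\t{\mathbf t}\def\u{\mathbf u}
\def\v{\mathbf v}\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}
\def\xib{\boldsymbol\xi}\def\zero{\mathbf 0}\def\ind{\mathbf 1}
\def\E{\mathbb E}\def\R{\mathbb R}\def\es{\mathcal E}\def\fs{\mathcal F}
\def\nnz{\mathrm{nnz}}\def\tr{\mathrm{tr}}
\def\poly{\mathrm{poly}}\def\polylog{\mathrm{polylog}}

\title{A Short Proof of Bias Reduction for Sketched Least Squares\\ via Integration by Parts}
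\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A least squares solution computed from a small sketch can be inaccurate and yet almost correct on average. Garg, Tan and Derezi\'nski proved this for leverage score sparsified sketches, and obtained a nearly unbiased estimator in one pass and small space. Their proof rests on higher-moment Bai--Silverstein inequalities, a martingale argument and an analysis of inversion bias. We give a proof that needs none of these. After one use of the Sherman--Morrison formula, we integrate by parts in the entries of a single row of the sketch. The main term vanishes by the normal equations, and the remainder is controlled by the third derivative of a rational function of one variable. The bound also improves. In dimension $d$, with $m$ rows and sparsity $s\ge1$, the relative bias drops from $\tilde O\big(d(1+d/s)/m^2\big)$ to $O\big((1+d/s)^2/m^2\big)$.
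\end{abstract}

\section{Introduction}

Sketching replaces a tall data matrix $\A\in\R^{n\times d}$ by a much shorter one, $\S\A$, where $\S\in\R^{m\times n}$ is random. In least squares regression, the minimizer $\x^*$ of $L(\x)=\|\A\x-\b\|^2$ is then estimated by the minimizer $\tilde\x$ of $\|\S\A\x-\S\b\|^2$. Relative error $\epsilon$ takes about $d/\epsilon$ rows, and a matching space lower bound holds for streaming algorithms \cite{cw09}. Several machines can get around this by averaging estimates from sketches with only $O(d)$ rows, provided that the estimates have small \emph{bias}.

Garg, Tan and Derezi\'nski \cite{gtd24} showed that very sparse sketches have this property. Our goal is a simple proof of their main result, stated below. We write $\E_\es$ for expectation conditioned on an event $\es$, and $\gamma\in(0,1)$ for an arbitrarily small constant.

\begin{theorem}[{\cite[Theorem 1]{gtd24}}]\label{t:main}
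Let $\epsilon\in(0,1)$, and suppose we are given $\alpha$ and $\P\in\R^{d\times d}$ with $\I\preceq(\A\P)^\top\A\P\preceq\alpha\I$. There is an algorithm that reads $(\A,\b)$ once, uses $O(d^2\log(nd))$ bits of space, runs in expected time $O(\gamma^{-1}\nnz(\A)+\epsilon^{-1}\alpha d^{2+\gamma}\polylog(d))$, and returns $\tilde\x$ such that, for an event $\es$ of probability at least $1-\epsilon/100$,
\begin{align*}
\textnormal{(Bias)}\quad L(\E_\es[\tilde\x])&\le(1+\epsilon)L(\x^*),\\
\textnormal{(Variance)}\quad \E_\es[L(\tilde\x)]&\le 2L(\x^*).
\end{align*}
\end{theorem}

For $\epsilon\ge d^{-2}$, our proof improves the factor $\epsilon^{-1}$ in the running time to $\epsilon^{-1/2}$.

\begin{remark}
We have made two points of the original statement explicit, in the form that its proof requires, and we do not claim stronger readings. First, the expectations are conditional, as in the bias analysis of \cite{gtd24}; a sparse sketch may be singular. Second, the hypothesis is written there as $\kappa(\A\P)\le\alpha$, and the count of non-zeros there needs $\alpha$ to bound the ratio of \emph{squared} singular values. If it bounds their unsquared ratio, both arguments give $\alpha^2$ in place of $\alpha$. This makes no difference in the two-pass application, where $\alpha=O(1)$. The scaling of $\P$ is discussed in Remark~\ref{r:scale}.
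\end{remark}

The heart of Theorem~\ref{t:main} is a bias bound for leverage score sparsified (LESS) embeddings with sparsity parameter $s$ and failure probability $\delta<m^{-4}$. The main technical result of \cite{gtd24}, their Theorem 3, is
\begin{equation}\label{e:gtd}
L(\E_\es[\tilde\x])-L(\x^*)=O\Big(\frac d{m^2}\Big(1+\frac ds\Big)\log^9(n/\delta)\Big)L(\x^*).
\end{equation}
We prove it from scratch, with the smaller factor $O\big((1+d/s)^2/m^2\big)$ on the right (Corollary~\ref{c:less}).

\paragraph{Our Techniques.}
Like \cite{gtd24}, we start by separating one row of the sketch from the others with the Sherman--Morrison formula. This produces a random denominator, and most of the work in \cite{gtd24} goes into showing that it concentrates around $m/(m-d)$. That takes H\"older's inequality with a logarithmic exponent, a new Bai--Silverstein inequality (derived from the classical one and the Rosenthal and matrix Chernoff inequalities), Azuma's inequality for the trace of an inverse, and estimates from \cite{dldm21}.

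We never ask whether the denominator concentrates. Instead, we follow the reason that a Gaussian sketch is unbiased. For a standard Gaussian vector $\xib$, integration by parts gives $\E[(\r^\top\xib)F(\xib)]=\E[\r^\top\nabla F(\xib)]$. If $\r$ is the optimal residual and $F$ depends only on $\A^\top\xib$, the right side is zero, because $\A^\top\r=\zero$. For sparse entries, the same formula holds up to a third derivative, which we can compute explicitly. The bias bound then needs only Taylor's theorem and the inequalities of Markov and Cauchy--Schwarz.

\section{Related Work}

\paragraph{Sparse sketches.}
LESS embeddings, and their analysis by leaving out one row, are due to Derezi\'nski, Liao, Dobriban and Mahoney \cite{dldm21}. Chenakkod, Derezi\'nski, Dong and Rudelson \cite{cddr24} proved that they are subspace embeddings with $O(d)$ rows. As in \cite{gtd24}, the embedding property is a hypothesis of our bias bound, and \cite{cddr24} is used only to verify it for the algorithm. The algorithm is essentially that of \cite{gtd24}, including its Gaussian estimates of the leverage scores, which come from \cite{cckw22}.

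\paragraph{Bias of least squares estimators.}
Gaussian sketches are exactly unbiased; see \cite{bp20}. Wang, Gittens and Mahoney \cite{wgm18} studied averaging for row sampling and other sketches. More recently, Niu, Garg, Derezi\'nski and Liao \cite{ngdl26} proved an $\Omega(d^2/m^2)$ lower bound on the bias of approximate leverage score sampling and analyzed a corrected estimator. Liu and Sch\"afer \cite{ls26} reduced the bias of sketched ridge regression by resampling. These works do not treat the dependence on $s$, and we know of no proof of \eqref{e:gtd} other than the original.

\paragraph{Integration by parts.}
The Gaussian identity above is Stein's lemma \cite{stein81}. Applying it to non-Gaussian variables with a Taylor remainder is a standard device for random matrices \cite{kkp96} and spin glasses \cite{ch06}. Our contribution is its use in Lemma~\ref{l:row}.

\section{Preliminaries}

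\paragraph{Notations.}
The matrix $\A$ has rank $d$ and rows $\a_j^\top$. The columns of $\U\in\R^{n\times d}$ are an orthonormal basis of its range, the rows of $\U$ are $\u_j^\top$, and the leverage scores are $l_j=\|\u_j\|^2$. They are at most $1$ and sum to $d$. The residual $\r=\b-\A\x^*$ satisfies
\[
\U^\top\r=\zero,\qquad \|\r\|^2=L(\x^*),\qquad L(\x)-L(\x^*)=\|\A(\x-\x^*)\|^2 .
\]
We use $\|\cdot\|$ for the Euclidean and spectral norms, and $\preceq$ for the positive semidefinite order.

\paragraph{Computational model.}
The pairs $(\a_j,b_j)$ arrive one at a time, and numbers have $O(\log(nd))$ bits. As in \cite{gtd24}, we count arithmetic operations and ignore rounding, so a linear system solved to working precision counts as solved. Zero rows of $\A$ are discarded, so that $n\le\nnz(\A)$.

\paragraph{Definitions and useful lemmas.}
Our analysis allows arbitrary sampling probabilities.

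\begin{definition}\label{d:sketch}
Given $p_1,\dots,p_n\in(0,1]$, let $\xib\in\R^n$ have independent entries, where $\xi_j$ equals each of $\pm p_j^{-1/2}$ with probability $p_j/2$ and is zero otherwise. The \emph{sparse sketch} $\S\in\R^{m\times n}$ has rows $\xib_i^\top/\sqrt m$, where $\xib_1,\dots,\xib_m$ are independent copies of $\xib$. We set
\[
K=\max_j\, l_j/p_j .
\]
\end{definition}

Each $\xi_j$ is symmetric, with $\E\xi_j^2=1$ and $\E\xi_j^4=1/p_j$. The $(s,\beta_1,\beta_2)$-LESS embedding of \cite{gtd24} is the case $p_j=\min\{1,s\beta_1\tilde l_j/d\}$, where $\tilde l_j\ge l_j/\beta_1$ and $\sum_j\tilde l_j\le\beta_2d$. It has $K\le\max\{1,d/s\}$.

The next result is needed only for the algorithm. It is the independent-entries case of the cited theorem, with distortion $1/4$, parameter $p=1/\max\{1,K\}$ and approximate scores $p_j/p\ge l_j$.

\begin{lemma}[{\cite[Theorem 4.3]{cddr24}}]\label{l:embed}
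There is an absolute constant $C_0$ such that, if $d>10$, $0<\delta<1/3$ and $m\ge C_0\big(d+\max\{1,K\}\log^4(d/\delta)\big)$, then $\frac12\A^\top\A\preceq\A^\top\S^\top\S\A\preceq2\A^\top\A$ with probability at least $1-\delta$.
\end{lemma}

\section{Least squares bias analysis}

We first prove the following bound, and then derive Theorem~\ref{t:main} from it.

\begin{theorem}[Bias of a sparse sketch]\label{t:bias}
Let $\S$ be a sparse sketch and $\delta\le1/2$. Let $\es$ be any event of probability at least $1-\delta$ on which $\A^\top\S^\top\S\A\succeq\frac12\A^\top\A$. Then
\begin{equation}\label{e:var}
\E_\es[L(\tilde\x)]-L(\x^*)\le\frac{8(d+K)}m\,L(\x^*),
\end{equation}
and, if $m\ge8$,
\begin{equation}\label{e:bias}
L(\E_\es[\tilde\x])-L(\x^*)\le\Big(\frac{384K}m+8\sqrt{m\delta}\Big)^2L(\x^*).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:less}
Let $\S$ be an $(s,\beta_1,\beta_2)$-LESS embedding with $s\ge1$ and $m\ge2$. Suppose that the event $\es=\{\frac23\A^\top\A\preceq\A^\top\S^\top\S\A\preceq\frac32\A^\top\A\}$ has probability at least $1-\delta$, where $\delta<m^{-4}$. Then
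\[
L(\E_\es[\tilde\x])-L(\x^*)=O\Big(\frac{(1+d/s)^2}{m^2}\Big)L(\x^*).
\]
Since $1+d/s\le2d$, this implies \eqref{e:gtd}.
\end{corollary}

\begin{proof}
For $m\ge8$, use \eqref{e:bias} with $K\le1+d/s$ and $m\delta\le m^{-2}$. For $m<8$, use \eqref{e:var} and Jensen's inequality, noting that $K\le d\le m$.
\end{proof}

\begin{remark}
The condition $s\ge1$ is implicit in \cite{gtd24}, where $s$ counts non-zeros per row. Theorem~\ref{t:bias} does not need it, but \eqref{e:gtd} is false for very small $s$; see Appendix~\ref{a:sharp}.
\end{remark}

The key step concerns a single row of the sketch.

\begin{lemma}[Bias of one row]\label{l:row}
Let $\z=\U^\top\xib$ and $w=\r^\top\xib$. For every fixed matrix $\zero\prec\Q\preceq\lambda\I$,
\[
\Big\|\E\Big[\frac{w\,\Q\z}{1+\z^\top\Q\z}\Big]\Big\|\le4K\lambda^2\big(1+\sqrt{d\lambda}\big)\|\r\| .
\]
\end{lemma}

\begin{proof}
Put $\h_j=\Q^{1/2}\u_j$ and $\y=\Q^{1/2}\z=\sum_j\xi_j\h_j$. Then
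\begin{equation}\label{e:facts}
\sum_jr_j\h_j=\zero,\qquad \sum_j\h_j\h_j^\top=\E[\y\y^\top]=\Q,\qquad \frac{\|\h_j\|^2}{p_j}\le\lambda K .
\end{equation}
Since $\|\Q^{1/2}\|\le\sqrt\lambda$, the norm in the lemma is at most $\sqrt\lambda$ times the supremum of $|\E[wf(\y)]|$ over unit vectors $\v$, where $f(\y)=\v^\top\y/(1+\|\y\|^2)$. Fix $\v$. By the first identity in \eqref{e:facts}, we may subtract a gradient term for free:
\[
\E[wf(\y)]=\sum_jr_jD_j,\qquad D_j=\E\big[\xi_jf(\y)-\h_j^\top\nabla f(\y)\big].
\]
If $\h_j=\zero$, then $D_j=0$. Otherwise, condition on all entries except $\xi_j$, and let $\phi(t)$ be the value of $f(\y)$ when $\xi_j$ is replaced by $t$. The conditional version of $D_j$ is $\E[\xi_j\phi(\xi_j)-\phi'(\xi_j)]$. This expression vanishes when $\phi$ is $1$, $t$ or $t^2$, so we may replace $\phi$ by the remainder of its quadratic Taylor expansion at $0$. Hence
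\begin{equation}\label{e:stein}
\big|\E[\xi_j\phi(\xi_j)-\phi'(\xi_j)]\big|\le\Big(\frac{\E\xi_j^4}6+\frac{\E\xi_j^2}2\Big)\sup|\phi'''|\le\frac2{3p_j}\sup|\phi'''| .
\end{equation}

To compute $\phi'''$, let $\hat\h=\h_j/\|\h_j\|$ and write $\y=\y_\perp+\sigma\hat\h$ with $\y_\perp$ orthogonal to $\hat\h$. As $t$ varies, $\y_\perp$ stays fixed and $\sigma$ moves at speed $\|\h_j\|$. With $\rho=\sqrt{1+\|\y_\perp\|^2}\ge1$,
\[
\phi=\frac{\v^\top\y_\perp+\sigma\,\v^\top\hat\h}{\rho^2+\sigma^2}
=\operatorname{Re}\,\frac{\v^\top\y_\perp/\rho+\mathrm i\,\v^\top\hat\h}{\rho+\mathrm i\sigma}.
\]
The third derivative of $1/(\rho+\mathrm i\sigma)$ in $\sigma$ has modulus at most $6$, so
\[
\sup|\phi'''|\le6\|\h_j\|^2\big(\|\h_j\|\,|\v^\top\y_\perp|+|\v^\top\h_j|\big).
\]
Now $\v^\top\y_\perp=\v_\perp^\top\y$, where $\v_\perp$ is the part of $\v$ orthogonal to $\hat\h$. Its second moment is $\v_\perp^\top\Q\v_\perp\le\lambda$. Averaging \eqref{e:stein} over the other entries and using \eqref{e:facts}, we get
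\[
|D_j|\le4\lambda K\big(\sqrt\lambda\,\|\h_j\|+|\v^\top\h_j|\big).
\]
Finally, $\sum_j\|\h_j\|^2=\tr(\Q)\le d\lambda$ and $\sum_j(\v^\top\h_j)^2=\v^\top\Q\v\le\lambda$. By Cauchy--Schwarz, $|\sum_jr_jD_j|\le4K\lambda^{3/2}(\sqrt{d\lambda}+1)\|\r\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bias}]
Let $\z_i=\U^\top\xib_i$, $w_i=\r^\top\xib_i$ and $\H=\sum_i\z_i\z_i^\top$. On $\es$ we have $\H\succeq\frac m2\I$, so in particular $m\ge d$. The normal equations of the sketched problem give
\[
\A(\tilde\x-\x^*)=\U\e,\qquad \e=\sum_{i=1}^m\t_i,\qquad \t_i=w_i\H^{-1}\z_i .
\]
The left sides of \eqref{e:var} and \eqref{e:bias} are thus $\E_\es\|\e\|^2$ and $\|\E_\es\e\|^2$.

\emph{Variance.} For a column $\mathbf c$ of $\U$, which is a unit vector orthogonal to $\r$, expanding the product gives
\[
\E\big[(\mathbf c^\top\xib)^2(\r^\top\xib)^2\big]=\|\r\|^2+\sum_jc_j^2r_j^2(1/p_j-3).
\]
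Summing over the columns, $\E\|w_i\z_i\|^2\le(d+K)\|\r\|^2$. The vectors $w_i\z_i$ are independent with mean $\U^\top\r=\zero$, and $\|\e\|\le\frac2m\|\sum_iw_i\z_i\|$ on $\es$. As $\Pr(\es)\ge1/2$, this proves \eqref{e:var}.

\emph{Bias.} Fix $i$, and let $\H_{-i}=\H-\z_i\z_i^\top$. The event $\fs=\{\H_{-i}\succeq\frac m4\I\}$ is independent of $\xib_i$. On $\fs$, the Sherman--Morrison formula gives $\t_i=w_i\Q\z_i/(1+\z_i^\top\Q\z_i)$ with $\Q=\H_{-i}^{-1}$. Condition on the other rows and apply Lemma~\ref{l:row} with $\lambda=4/m$. Since $d\lambda\le4$,
\begin{equation}\label{e:F}
\|\E[\ind_\fs\t_i]\|\le192K\|\r\|/m^2 .
\end{equation}

It remains to replace $\fs$ by $\es$. If $\fs$ fails, choose a unit vector $\v$, depending only on $\H_{-i}$, with $\v^\top\H_{-i}\v<m/4$. Then $\es$ requires $(\v^\top\z_i)^2>m/4$, which by Markov's inequality has conditional probability at most $4/m\le1/2$. Hence $\Pr(\neg\fs)\le\delta+\frac12\Pr(\neg\fs)$, and $\Pr(\ind_\es\ne\ind_\fs)\le\delta+2\delta$. On $\es\cup\fs$ we have $\H\succeq\frac m4\I$, and also $\z_i\z_i^\top\preceq\H$, so
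\[
\|\t_i\|^2\le\frac4m\,w_i^2\,\z_i^\top\H^{-1}\z_i\le\frac4m\,w_i^2 .
\]
Since $\E w_i^2=\|\r\|^2$, Cauchy--Schwarz gives $\|\E[(\ind_\es-\ind_\fs)\t_i]\|\le4\sqrt{\delta/m}\,\|\r\|$. Add \eqref{e:F}, sum over $i$, and divide by $\Pr(\es)\ge1/2$ to obtain \eqref{e:bias}.
\end{proof}

\paragraph{Completing the proof of Theorem~\ref{t:main}.}
We may assume $d>10$, since otherwise the normal equations can be formed and solved in time $O(\nnz(\A))$.

\emph{Sampling probabilities.} Let $K_0$ and $\delta$ be parameters chosen below, and set $k=\lceil14/\gamma\rceil$ and $\theta=(\delta K_0/d^3)^{2/k}$. Before the pass, draw a standard Gaussian matrix $\G\in\R^{d\times k}$ and form $\P\G$. When row $j$ arrives, compute in time $O(k\,\nnz(\a_j))$
\[
\tilde l_j=\|\a_j^\top\P\G\|^2,\qquad p_j=\min\Big\{1,\ \frac1{d^2}+\frac{\tilde l_j}{\theta K_0}\Big\}.
\]
Note that $\E\sum_j\tilde l_j=k\|\A\P\|_F^2\le k\alpha d$. We claim that, with probability at least $1-\delta$,
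\begin{equation}\label{e:good}
p_j\ge\min\{1,l_j/K_0\}\quad\text{for all }j .
\end{equation}
This is automatic when $l_j\le K_0/d^2$, and there are at most $d^3/K_0$ other rows. Each $\tilde l_j$ is a $\chi^2_k$ variable times $\|\a_j^\top\P\|^2\ge l_j$, and $\Pr(\chi^2_k<\theta)\le\Pr(\chi^2_1<\theta)^k\le\theta^{k/2}$. A union bound proves the claim.

For each $\G$ satisfying \eqref{e:good}, we will prove both guarantees on an event of conditional probability at least $1-\delta$, where $\delta\le\epsilon/200$. This suffices: since $L$ is convex, the guarantees survive averaging over these $\G$.

\emph{The case $\epsilon\ge d^{-2}$.} For a large absolute constant $C$, take
\[
m=Cd,\qquad s=\epsilon^{-1/2}+\log^4m,\qquad K_0=d/s,\qquad \delta=m^{-4},
\]
and use the sparse sketch of Definition~\ref{d:sketch}. By \eqref{e:good}, $K\le\max\{1,d/s\}$, so Lemma~\ref{l:embed} applies. Let $\es$ be its event. We have $K/m\le\sqrt\epsilon/C$, $\sqrt{m\delta}\le\sqrt\epsilon/C$ and $(d+K)/m\le2/C$. Theorem~\ref{t:bias} therefore gives both guarantees.

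The algorithm stores $\P\G$ and $\S[\A\ \b]$, which take $O(d^2)$ numbers. When row $j$ arrives, it generates the non-zeros of column $j$ of $\S$ by drawing the geometric gaps between them. There are $mp_j$ of them in expectation, and each costs $O(\nnz(\a_j))$ time. As $s=O(d)$, we have $1/\theta=O(d^\gamma)$, so the expected cost of the updates is
\[
O\Big(\frac m{d^2}\,\nnz(\A)+md\cdot\frac{k\alpha d}{\theta K_0}\Big)=O\big(\nnz(\A)+s\alpha d^{2+\gamma}\big).
\]
On $\es$, the spectrum of $(\S\A\P)^\top\S\A\P$ lies in $[1/2,2\alpha]$. Conjugate gradient preconditioned with $\P$ thus reaches working precision in time $O(T\log(nd))$, where $T=\sqrt\alpha\,d^2$. This is $O(n+\alpha d^2\log d)$, because $T\log n\le n+T\log T$.

\emph{The case $\epsilon<d^{-2}$.} Like \cite{gtd24}, we handle very small $\epsilon$ by plain row sampling. Take $K_0=c\sqrt\epsilon$ for a small absolute constant $c$, and $\delta=K_0^2$. Keep row $j$ with probability $p_j$ and weight $1/p_j$, accumulate the normal equations, and solve them at the end. This takes $O(d^2)$ numbers of storage and $O(d^2)$ time per kept row. Now $1/\theta=O(\epsilon^{-\gamma/2})$, so the expected cost is
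\[
O\big(n+\alpha d^3\epsilon^{-(1+\gamma)/2}\big)=O\big(n+\epsilon^{-1}\alpha d^{2+\gamma}\big).
\]
A standard perturbation argument (compare \cite{wgm18}) bounds the bias. The error is $\e=\H^{-1}\g$, where now $\H=\sum_j\xi_j^2\u_j\u_j^\top$ and $\g=\sum_j\xi_j^2r_j\u_j$. By \eqref{e:good}, $l_j\operatorname{Var}(\xi_j^2)\le K_0$ and $l_j|\xi_j^2-1|\le K_0$. Hence
\[
\E\g=\zero,\qquad \E\|\g\|^2\le K_0\|\r\|^2,\qquad \E[(\H-\I)^2]\preceq K_0\I .
\]
The matrix Bernstein inequality \cite[Theorem 1.4]{tropp12} says that a sum $\mathbf Y$ of independent, centered, symmetric $d\times d$ matrices of norm at most $R$ satisfies $\Pr(\|\mathbf Y\|\ge t)\le2d\exp\big(-t^2/(2\|\E\mathbf Y^2\|+2Rt/3)\big)$. So the event $\es=\{\|\H-\I\|\le1/2\}$ fails with probability at most $2d\exp(-1/(10K_0))$, which is at most $\delta$ because $K_0\le c/d$. On $\es$ we have $\|\e\|\le2\|\g\|$ and $\e=\g-(\H-\I)\e$. For each unit vector $\v$, Cauchy--Schwarz gives
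\[
|\E[\ind_\es\v^\top\e]|\le\E\big[\ind_{\neg\es}\|\g\|\big]+2\,\E\big[\|(\H-\I)\v\|\,\|\g\|\big]\le3K_0\|\r\| .
\]
Thus $\|\E_\es\e\|^2\le36K_0^2\|\r\|^2\le\epsilon\|\r\|^2$ and $\E_\es\|\e\|^2\le8K_0\|\r\|^2\le\|\r\|^2$. \qed

\begin{remark}\label{r:scale}
If $\P$ satisfies the hypothesis only after an unknown rescaling, replace $\tilde l_j$ by $\alpha\|\G\|_F^2\,\tilde l_j/(\tilde l_1+\dots+\tilde l_j)$. This quantity does not depend on the scale of $\P$. For the correct scale it is at least $\tilde l_j$, since $\sum_j\tilde l_j\le\alpha\|\G\|_F^2$, so \eqref{e:good} still holds. The ratios $\tilde l_j/(\tilde l_1+\dots+\tilde l_j)$ are independent of $\|\G\|_F$ and sum to at most $1+\log(\sum_j\tilde l_j/\tilde l_1)$, whose expectation is $O(\log(nd))$ at our precision. The second term of the running time therefore grows by a factor $O(\log(nd))$. This is absorbed by $\polylog(d)$ when $n=\poly(d)$, which the proof in \cite{gtd24} assumes and we do not otherwise need.
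\end{remark}

\section{Conclusions and further applications}

The bias of sparsely sketched least squares is the error in an integration by parts formula, and it can be bounded with four moments of the entries. Seen this way, the analysis needs no concentration of quadratic forms, loses no logarithms, and gives quadratic rather than linear decay in the sparsity.

\paragraph{Distributed averaging.}
Run Theorem~\ref{t:main} independently on $q=\lceil1/\epsilon\rceil$ machines. All runs succeed with probability at least $0.98$. Conditioned on this, they remain independent, and the average of their outputs has expected loss at most $(1+\epsilon+1/q)L(\x^*)\le(1+2\epsilon)L(\x^*)$. This is the averaging step in the two-pass algorithm of \cite[Theorem 2]{gtd24}, whose first pass computes $\P$ and is unchanged.

\begin{thebibliography}{99}\small
\bibitem{bp20} B.~Bartan and M.~Pilanci. Distributed sketching methods for privacy preserving regression. arXiv:2002.06538, 2020.
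\bibitem{ch06} P.~Carmona and Y.~Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.
\bibitem{cddr24} S.~Chenakkod, M.~Derezi\'nski, X.~Dong and M.~Rudelson. Optimal embedding dimension for sparse subspace embeddings. \emph{STOC}, 2024. Full version: arXiv:2311.10680.
\bibitem{cckw22} N.~Chepurko, K.~Clarkson, P.~Kacham and D.~Woodruff. Near-optimal algorithms for linear algebra in the current matrix multiplication time. \emph{SODA}, 2022.
\bibitem{cw09} K.~Clarkson and D.~Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem{dldm21} M.~Derezi\'nski, Z.~Liao, E.~Dobriban and M.~Mahoney. Sparse sketches with small inversion bias. \emph{COLT}, 2021.
\bibitem{gtd24} S.~Garg, K.~Tan and M.~Derezi\'nski. Distributed least squares in small space via sketching and bias reduction. \emph{NeurIPS}, 2024. Theorem numbers refer to arXiv:2405.05343.
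\bibitem{kkp96} A.~Khorunzhy, B.~Khoruzhenko and L.~Pastur. Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} 37, 1996.
\bibitem{ls26} Y.~Liu and F.~Sch\"afer. Debiasing sketched ridge regression: a functional estimation perspective. arXiv:2611.41765, 2026.
\bibitem{ngdl26} C.~Niu, S.~Garg, M.~Derezi\'nski and Z.~Liao. Debiasing random oblique projections for subsampled OLS and fast CUR in high dimensions. arXiv:2605.24955, 2026.
\bibitem{stein81} C.~Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1981.
\bibitem{tropp12} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{wgm18} S.~Wang, A.~Gittens and M.~Mahoney. Sketched ridge regression: optimization perspective, statistical perspective, and model averaging. \emph{JMLR} 18, 2018.
\end{thebibliography}

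\appendix
\section{An example with very small sparsity}\label{a:sharp}

This example is not used in the proofs. It shows that the order $K^2/m^2$ in Theorem~\ref{t:bias} can be attained, and that \eqref{e:gtd} needs a lower bound on $s$.

Take $d=1$, $\A=(1,1)^\top/\sqrt2$ and $\b=(1,-1)^\top/\sqrt2$, so that $x^*=0$ and $L(x^*)=1$. Let $m\to\infty$ with $s=m^{-1/2}$, $p_1=s/2$ and $p_2=s$. This is a LESS embedding with $\beta_1=2$ and $K=1/s$. Checking the possible values of $\xib$ shows that $|w_i|\le6|z_i|$, so $|\tilde x|\le6$, where we set $\tilde x=0$ if $\S\A=\zero$.

Put $g=\frac1m\sum_iw_iz_i$ and $\Delta=\frac1m\sum_iz_i^2-1$. Then $\tilde x=g-\tilde x\Delta$, and hence
\[
\tilde x=g-g\Delta+\tilde x\Delta^2,\qquad |\tilde x|\Delta^2\le|g|\Delta^2+6|\Delta|^3 .
\]
Both $g$ and $\Delta$ are averages of $m$ independent centered variables whose magnitude and variance are $O(1/s)$. Their fourth moments are therefore $O((sm)^{-2})$. Moreover,
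\[
\E[g\Delta]=\frac{\E[w_1z_1^3]}m=\frac{1/p_1-1/p_2}{4m}=\frac1{4sm}.
\]
It follows that $\E\tilde x=-1/(4sm)+O((sm)^{-3/2})$.

By Bernstein's inequality, $|\Delta|\le1/3$ with probability $1-\exp(-\Omega(\sqrt m))$, so the embedding hypothesis holds with $\delta=m^{-5}$. Conditioning on any event of probability at least $1-\delta$ moves the mean of $\tilde x$ by $O(\delta)$. The bias is thus $(1+o(1))K^2/(16m^2)=\Theta(1/m)$, whereas \eqref{e:gtd} would give $O(m^{-3/2}\log^9m)$.

\end{document}
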